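\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks

\newcommand{\ve}{\varepsilon}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quenched large deviations in dimension one]{Quenched large deviations for random one-dimensional maps and intermittency}
\author{Claude}
\date{Autonomous unpublished manuscript}
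\subjclass[2020]{Primary: 37H12, 37E05, 60F10}

\begin{abstract}
We prove the full quenched large deviation principle for random compositions of $C^\infty$ maps of the interval or the circle which eventually send every interval onto the whole space. No hyperbolicity is assumed, neutral points and arbitrary critical points are allowed, and the driving system is only required to be ergodic. The result also covers $C^1$ maps with non-flat critical points and maps with full branches. The rate function is expressed through Lyapunov exponents and fiber entropy. For a single $C^\infty$ map, this removes the non-flatness hypothesis from the theorem of Chung, Rivera-Letelier and Takahasi. For random LSV maps we find the interval on which the rate function vanishes. Inside it, deviations have probability $n^{1-1/\gamma+o(1)}$, where $\gamma$ is the essential infimum of the random parameter, and we obtain the exact asymptotics when $\gamma$ is an atom. Here too the environment need not be mixing.
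\end{abstract}

\maketitle

\section{Introduction}

The statistical theory of a chaotic map has two classical parts. The central limit theorem (CLT) and its refinements describe Birkhoff sums at the scale $\sqrt n$. The large deviation principle (LDP) gives the exponential cost of moving a time average by a fixed amount. For uniformly hyperbolic maps the LDP goes back to the work of Kifer \cite{Kif90} and Young \cite{You}, among others. Chung, Rivera-Letelier and Takahasi \cite{CRT} discovered that in dimension one it does not depend on hyperbolicity at all. They proved it, with respect to Lebesgue measure, for every topologically exact interval map with H\"older derivative and non-flat critical points, including maps without a physical measure. Certain unimodal maps with a flat critical point were treated in \cite{CT}.

A system subject to external forcing is modeled by compositions
\[
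T_\omega^n=T_{\sigma^{n-1}\omega}\circ\dots\circ T_{\sigma\omega}\circ T_\omega
\]
along the orbits of an ergodic system $(\Omega,\mathcal F,\bP,\sigma)$, see \cite{Arn,KiL}. A quenched limit theorem concerns the sums $S_n^\omega\varphi=\sum_{k<n}\varphi_{\sigma^k\omega}\circ T^k_\omega$ for a fixed typical $\omega$. The quenched LDP is known for random expanding maps \cite{Kif91}. The spectral method gives it near the mean for piecewise expanding maps and for maps that expand on average \cite{DFGV,DS}, and random thermodynamic formalism is available for contracting potentials \cite{AFGV}. All these results rely on exponential contraction for a cocycle of transfer operators.

The simplest systems without such contraction are the Liverani--Saussol--Vaienti (LSV) maps \cite{LSV},
\begin{equation}\label{lsv}
T_\beta(x)=\begin{cases}x(1+2^\beta x^\beta),&0\le x<\frac12,\\ 2x-1,&\frac12\le x\le1,\end{cases}
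\end{equation}
for which $0$ is a neutral fixed point. For a single map, deviations have probability at most of order $n^{1-1/\beta}$, and this order is optimal \cite{Mel,PS}; see \cite{AMM} for recent work on maximal deviations. For a random parameter $\beta(\omega)$, polynomial upper bounds in terms of $\esssup\beta$ were proved in \cite{NPT,KoL}. Dragi\v cevi\'c, Hafouta and Lepp\"anen \cite{DHL} argued that the relevant quantity is rather $\gamma=\essinf\beta$. They proved the CLT, an almost sure invariance principle and concentration inequalities under conditions on $\gamma$, provided that the environment mixes fast enough. Rates in the Gaussian approximation have since been studied in \cite{HL,FW}. At the scale $n$, the concentration inequality in \cite[Section 2.2]{DHL} applies when $\gamma<1/3$ and gives a decay exponent below $\frac12(1/\gamma-1)$.

In this paper we show that at the scale $n$ neither expansion of the maps nor mixing of the environment is needed. Suppose that the maps $T_\omega$ act on the interval or the circle, are $C^\infty$ with log-integrable $C^r$ norms, and eventually send every interval onto the whole space. We prove that for $\bP$-a.e.\ $\omega$ the averages $S_n^\omega\varphi/n$ satisfy the LDP with the nonrandom convex rate function
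\begin{equation}\label{rate}
I(a)=\lim_{\delta\to0}\ \inf\Big\{\lambda(\nu)-h(\nu):\ \Big|\int\varphi\,d\nu-a\Big|<\delta\Big\}
\end{equation}
(Theorems \ref{ldp} and \ref{var}). Here $\nu$ runs over the random invariant measures, $\lambda$ is the Lyapunov exponent and $h$ is the fiber entropy. The results have an abstract form which also covers $C^1$ maps with non-flat critical points and random LSV maps. When $\Omega$ is a point they contain the LDP of \cite{CRT} and extend it to all topologically exact $C^\infty$ maps, whose critical points may be flat and infinite in number.

For random LSV maps we then describe what happens where $I$ vanishes (Theorem \ref{thmlsv}). The zero set of $I$ is the segment joining the space average of $\varphi$ to its average at the neutral point. A deviation which covers a fraction $s$ of this segment has probability $n^{1-1/\gamma+o(1)}$. If $b_0=\bP(\beta=\gamma)>0$, its probability under the equivariant measure $h_\omega\,dm$ is asymptotic to
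\[
\frac{\bE\,h_\omega(1/2)}{4}\,(\gamma b_0s)^{-1/\gamma}\Big(1-s+\frac{\gamma s}{1-\gamma}\Big)\,n^{1-1/\gamma}.
\]
This holds for every $\gamma\in(0,1)$ and every ergodic driving system, however long its stretches of large parameters are. We have not found this equivalence in the literature even for a single map.

The main step is Proposition \ref{part}. It divides the space into intervals $W$ which $T^n_\omega$ maps onto the whole space, along which orbits stay close most of the time, and on which $|(T^n_\omega)'|\le e^{o(n)}/|W|$. It plays the part of the Uniform Scale Lemma of \cite{CRT}, which was our model. The difference is that we never bound distortion. An upper bound for the derivative suffices to concatenate orbits, and it follows from a one-step inequality whose losses telescope. Trading smoothness for small exponential losses is an idea of Yomdin \cite{Yom}; see \cite{Bur} for its use in the study of Lebesgue typical orbits. The covering condition comes from \cite{Buz}. The mechanism behind Theorem \ref{thmlsv} is the single big jump familiar from sums of independent variables \cite{Nag}.

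We do not treat systems without the covering property, such as those with a random sink, or maps whose discontinuities produce non-full branches. When $\gamma$ is not an atom we determine only the exponent of the polynomial decay.

\section{Quenched large deviations}

Let $(\Omega,\mathcal F,\bP)$ be a complete standard probability space and $\sigma$ an invertible ergodic transformation preserving $\bP$. Let $M$ be $[0,1]$ or $\bR/\mathbb Z$, with Lebesgue measure $m$. An interval is a connected subset $J\subset M$, and $|J|=m(J)$. We consider maps $T_\omega\colon M\to M$ such that $(\omega,x)\mapsto T_\omega x$ is measurable, and the skew product $\tau(\omega,x)=(\sigma\omega,T_\omega x)$. An \emph{observable} is a measurable map $\varphi\colon\Omega\times M\to\bR^d$ such that $\varphi_\omega=\varphi(\omega,\cdot)$ is continuous and $\bE\|\varphi_\omega\|_\infty<\infty$. In this section, $X_n=o(n)$ means that $X_n/n\to0$ both $\bP$-a.e.\ and in $L^1(\bP)$.

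\begin{assumption}\label{A1}
One of the following conditions holds.
\begin{itemize}
\item[(C)] Each $T_\omega$ is $C^1$. For $\bP$-a.e.\ $\omega$ and every interval $J$ with $|J|>0$, we have $T_\omega^n(J)=M$ for all large $n$. In this case we call $M$ the only branch of $T_\omega$.
\item[(F)] $M=[0,1]$ is partitioned, measurably in $\omega$, into finitely many nondegenerate intervals, called branches. On each branch $T_\omega$ is strictly increasing, has a $C^1$ extension to the closure, and has image containing $(0,1)$. For $\bP$-a.e.\ $\omega$, the maximal length of an $n$-cylinder tends to $0$.
\end{itemize}
\end{assumption}

Here an $n$-cylinder is the set of $x$ for which $T^k_\omega x$ lies in a prescribed branch of $T_{\sigma^k\omega}$ for each $0\le k<n$. Put $\Gamma(\omega)=\max\{1,\sup|T'_\omega|\}$.

\begin{assumption}\label{A2}
We have $\log\Gamma\in L^1(\bP)$. For every $\ve\in(0,\frac12)$ there is $A_\ve\ge1$ with $\log A_\ve\in L^1(\bP)$ such that, for $\bP$-a.e.\ $\omega$ and every nondegenerate interval $J$ contained in a branch,
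\begin{equation}\label{reg}
\sup_J|T_\omega'|\le A_\ve(\omega)\Big(\frac{|T_\omega(J)|}{|J|}\Big)^{1-\ve}.
\end{equation}
\end{assumption}

\begin{remark}\label{examples}
Suppose that $\log\Gamma\in L^1(\bP)$.

(a) Assumption \ref{A2} holds if the maps are $C^\infty$ and $\bE\log^+\|T_\omega\|_{C^r}<\infty$ for every $r$. This is Lemma \ref{LK} in Appendix B.

(b) It also holds if $|J|\sup_J|T'_\omega|\le A(\omega)|T_\omega(J)|$ with $\log A$ integrable. Examples are maps with $\log\inf|T_\omega'|$ integrable, and finite families of $C^1$ maps such that $|T'(x)|$ is comparable to a power of $|x-c|$ near each critical point $c$.

(c) For a single map, (C) is topological exactness. It also holds for local diffeomorphisms of the circle with $\bE\log\inf|T'_\omega|>0$. For a random example with critical points, let $T_\omega(x)=f(x)+\omega_0 \bmod 1$, where $f(x)=a\sin2\pi x$ and the $\omega_k$ are independent and uniform on the circle. There is an absolute constant $A$ with $|T_\omega(J)|\ge\min\{1,|J||f'(x)|/A\}$ for $x\in J$. The points $T^k_\omega x$, $k\ge1$, are independent and uniform, and $\int\log|f'|\,dm=\log(\pi a)$. So for large $a$ the sequence $\log|T^k_\omega(J)|$ dominates a random walk with positive drift until it reaches $0$. Applying this to closed intervals with rational endpoints gives (C).
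\end{remark}

Assumptions \ref{A1} and \ref{A2} are in force for the rest of this section.

\begin{proposition}\label{part}
There are finite partitions $\cW_n(\omega)$ of $M$ into intervals, measurable in $\omega$, with the following properties. For $W\in\cW_n(\omega)$ and $k<n$, the set $T^k_\omega(W)$ is an interval contained in a branch, and $T_\omega^n(W)$ omits at most two points of $M$. Moreover:
\begin{itemize}
\item[(a)] Let $g\colon\Omega\times[0,1]\to[0,\infty)$ be measurable and nondecreasing in the second variable, with $g(\cdot,1)\in L^1(\bP)$ and $g(\omega,t)\to0$ as $t\to0$. Then
\[
\max_{W\in\cW_n(\omega)}\sum_{k<n}g\big(\sigma^k\omega,|T^k_\omega(W)|\big)=o(n).
\]
\item[(b)] $D_n(\omega):=\max_{W\in\cW_n(\omega)}\log\big(|W|\sup_W|(T^n_\omega)'|\big)$ is nonnegative, and $D_n=o(n)$.
\item[(c)] For $W\in\cW_n(\omega)$ and every Borel set $E\subset M$,
\[
m\big(W\cap(T^n_\omega)^{-1}E\big)\ge e^{-D_n(\omega)}|W|\,m(E).
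\]
\end{itemize}
\end{proposition}

\begin{proof}
In case (F), let $\cW_n(\omega)$ consist of the $n$-cylinders. Let $N_\rho(\omega)$ be the least $N$ for which all $N$-cylinders are shorter than $\rho$.

In case (C), almost every $T_\omega$ is onto, because a typical $\sigma$-orbit visits each set of positive measure infinitely often. Let $N_\rho(\omega)$ be the least $N$ such that $T^N_\omega$ maps every interval of length at least $\rho$ onto $M$. It is finite, since each such interval contains one of finitely many fixed ones. Parametrize $M$ by $[0,1]$ and put $t_0=0$. Let $t_{i+1}$ be the least $t\le1$ with $T^n_\omega([t_i,t])=M$, as long as there is one. Since $T^n_\omega$ is Lipschitz and onto, the procedure stops at some $t_p$ with $p\ge1$. Let $\cW_n(\omega)$ consist of the intervals $[t_i,t_{i+1})$, $i<p-1$, and of the remaining interval, which contains $[t_{p-1},t_p)$.

In both cases,
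\begin{equation}\label{small}
|T^k_\omega(W)|\le2\rho\qquad\text{if }W\in\cW_n(\omega)\text{ and }k+N_\rho(\sigma^k\omega)\le n.
\end{equation}
In case (F) this holds because $T^k_\omega(W)$ lies in an $(n-k)$-cylinder. In case (C), if $T^n_\omega(J)\ne M$ then $|T^k_\omega(J)|<\rho$ for such $k$. This applies to $J=[t_i,t]$ with $t<t_{i+1}$ and to $J=[t_p,1]$, which gives \eqref{small}.

By \eqref{small}, for any $\rho<\frac12$ and $N$ the maximum in (a) is at most
\[
\sum_{k<n}\Big(g(\sigma^k\omega,2\rho)+g(\sigma^k\omega,1)\one_{\{N_\rho(\sigma^k\omega)>N\}}\Big)+\sum_{n-N\le k<n}g(\sigma^k\omega,1).
\]
The last sum is $o(n)$. The summand in the first one has arbitrarily small mean if we take $\rho$ small and then $N$ large. Birkhoff's theorem gives (a).

To prove (b), fix $\ve\in(0,\frac12)$ and put $\eta(\omega)=A_\ve(\omega)^{-1/\ve}$. Choose a measurable $\delta(\omega)\in(0,1/\Gamma(\omega))$ such that $|T'_\omega|$ oscillates by at most $\ve\eta(\omega)$ on subintervals of branches of length at most $\delta(\omega)$. Let $J$ be a nondegenerate interval in a branch and $q=|T_\omega(J)|/|J|\le\Gamma(\omega)$. We claim that
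\begin{equation}\label{onestep}
\sup_J|T'_\omega|\le e^\ve\,\Gamma(\omega)^{2\ve}A_\ve(\omega)^{\one_{\{|J|>\delta(\omega)\}}}\,q^{1-2\ve}.
\end{equation}
For $|J|>\delta(\omega)$ this follows from \eqref{reg} and $q\le\Gamma$. For $q\le\eta$ it follows from \eqref{reg} and $A_\ve q^\ve\le1$. In the remaining case $\inf_J|T_\omega'|\le q$, so that $\sup_J|T'_\omega|\le q+\ve\eta\le e^\ve q$. This proves the claim.

Apply \eqref{onestep} to $J=T^k_\omega(W)$ for $k<n$ and multiply. The product of the ratios $q$ is $|T^n_\omega(W)|/|W|=1/|W|$. Since $|W|^{2\ve}\le1$, we get
\[
D_n(\omega)\le\ve n+2\ve\sum_{k<n}\log\Gamma(\sigma^k\omega)+\max_W\sum_{k<n}\one_{\{|T^k_\omega(W)|>\delta(\sigma^k\omega)\}}\log A_\ve(\sigma^k\omega).
\]
The last term is $o(n)$ by (a), and $\ve$ is arbitrary. Also $D_n\ge0$, because $|T^n_\omega(W)|=1$. This proves (b).

Finally, $T^n_\omega$ maps $W\cap(T^n_\omega)^{-1}E$ onto $E$, up to two points. On $W$ it increases Lebesgue measure by a factor of at most $e^{D_n}/|W|$. This gives (c).
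\end{proof}

For an observable $\varphi$, part (a) applied to the modulus of continuity of $\varphi_\omega$ shows that
\begin{equation}\label{osc}
V_n(\omega):=\max_{W\in\cW_n(\omega)}\ \sup_{x,y\in W}|S^\omega_n\varphi(x)-S_n^\omega\varphi(y)|=o(n).
\end{equation}

\subsection{The large deviation principle}
For a real observable $\varphi$ put $Z_n^\omega(\varphi)=\int e^{S_n^\omega\varphi}\,dm$.

\begin{lemma}\label{press}
The sequence $\frac1n\log Z_n^\omega(\varphi)$ converges $\bP$-a.e.\ and in $L^1(\bP)$ to a constant $\Lambda(\varphi)$.
\end{lemma}

\begin{proof}
Let $z_n(\omega)$ be the largest $c$ such that $(T^n_\omega)_*(e^{S_n^\omega\varphi}m)\ge c\,m$. Then $z_{n+k}(\omega)\ge z_n(\omega)z_k(\sigma^n\omega)$. Summing Proposition \ref{part}(c) over $W$ gives
\[
e^{-D_n(\omega)-V_n(\omega)}Z_n^\omega(\varphi)\le z_n(\omega)\le Z_n^\omega(\varphi).
\]
Since $|\log Z_n^\omega(\varphi)|\le\sum_{k<n}\|\varphi_{\sigma^k\omega}\|_\infty$, Kingman's theorem applies to $\log z_n$. It remains to recall that $D_n+V_n=o(n)$.
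\end{proof}

\begin{theorem}\label{ldp}
Let $\varphi$ be an $\bR^d$-valued observable and put
\[
I(a)=\sup_{\theta\in\bR^d}\big(\theta\cdot a-\Lambda(\theta\cdot\varphi)\big).
\]
Then for $\bP$-a.e.\ $\omega$ and every Borel set $B\subset\bR^d$,
\[
-\inf_{B^\circ}I\le\liminf_{n\to\infty}\frac1n\log m\Big(\frac{S^\omega_n\varphi}{n}\in B\Big)\le\limsup_{n\to\infty}\frac1n\log m\Big(\frac{S^\omega_n\varphi}{n}\in B\Big)\le-\inf_{\overline B}I.
\]
\end{theorem}

\begin{proof}
We use the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}. If the normalized logarithmic moment generating functions converge to a finite limit on $\bR^d$, then the upper bound holds with its Legendre transform. If the limit is differentiable, the lower bound holds as well.

Write $\Lambda(\theta)=\Lambda(\theta\cdot\varphi)$. The function $\theta\mapsto\frac1n\log Z^\omega_n(\theta\cdot\varphi)$ is Lipschitz with constant $\frac1n\sum_{k<n}\|\varphi_{\sigma^k\omega}\|_\infty$. So the convergence in Lemma \ref{press} is locally uniform in $\theta$, both a.e.\ and in $L^1$. This gives the upper bound.

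The limit $\Lambda$ need not be differentiable, so for the lower bound we compare with independent blocks. For integers $n,\rho\ge1$ put
\[
Y_{n,\rho}(\omega)=\sup_{|\theta|\le\rho}\Big|\frac1n\log Z^\omega_n(\theta\cdot\varphi)-\Lambda(\theta)\Big|+\frac{D_n(\omega)+V_n(\omega)}n.
\]
Let $\bE_n$ be the conditional expectation on the $\sigma^n$-invariant sets. As $\sigma$ is ergodic, these form a finite algebra modulo null sets. Since $\bE Y_{n,\rho}\to0$, Fatou's lemma gives $\liminf_n\bE_nY_{n,\rho}=0$ a.e.\ for each $\rho$. Fix $\omega$ with this property, for which Birkhoff's theorem holds for the countably many functions and powers of $\sigma$ used below.

Let $I(a)<\infty$ and $\delta\in(0,1)$. Choose $\rho$ with $\delta\rho>I(a)+1$, and then $n$ with $(\bE_nY_{n,\rho})(\omega)<\delta$. The function
\[
\Lambda_n(\theta)=\frac1n\big(\bE_n\log Z_n(\theta\cdot\varphi)\big)(\omega)
\]
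is convex, and differentiable by dominated convergence. It differs from $\Lambda$ by less than $\delta$ for $|\theta|\le\rho$. Hence the convex function $\Lambda_n(\theta)-\theta\cdot a+\delta|\theta|$, which vanishes at $0$, is positive for $|\theta|=\rho$. It therefore has a global minimum at some $\theta_*$ with $|\theta_*|<\rho$. The vector $b=\nabla\Lambda_n(\theta_*)$ satisfies $|b-a|\le\delta$ and $\theta_*\cdot b=\theta_*\cdot a-\delta|\theta_*|$. So the Legendre transform of $\Lambda_n$ satisfies
\begin{equation}\label{leg}
\Lambda_n^*(b)=\theta_*\cdot b-\Lambda_n(\theta_*)\le I(a)+\delta.
\end{equation}

Put $\omega_j=\sigma^{jn}\omega$. Let $X_0,X_1,\dots$ be independent with law $m$, and let $\xi_j=S_n^{\omega_j}\varphi(X_j)$. By Birkhoff's theorem for $\sigma^n$,
\[
\frac1{Kn}\sum_{j<K}\log Z_n^{\omega_j}(\theta\cdot\varphi)\to\Lambda_n(\theta)\qquad\text{as }K\to\infty,
\]
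first for rational $\theta$ and then, by the Lipschitz bound, for all $\theta$. The G\"artner--Ellis theorem and \eqref{leg} yield
\begin{equation}\label{ind}
\liminf_{K\to\infty}\frac1{Kn}\log\mathrm{Prob}\Big(\Big|\frac1{Kn}\sum_{j<K}\xi_j-a\Big|<2\delta\Big)\ge-I(a)-\delta.
\end{equation}

For any $W_j\in\cW_n(\omega_j)$, repeated use of Proposition \ref{part}(c) gives
\[
m\big(T^{jn}_\omega x\in W_j\text{ for all }j<K\big)\ge e^{-\sum_{j<K}D_n(\omega_j)}\,\mathrm{Prob}\big(X_j\in W_j\text{ for all }j<K\big).
\]
If $x$ and $(X_j)$ belong to these two events, then $|S^\omega_{Kn}\varphi(x)-\sum_{j<K}\xi_j|\le\sum_{j<K}V_n(\omega_j)$. Moreover $\sum_{j<K}(D_n+V_n)(\omega_j)<\delta Kn$ for large $K$. Sum over the sequences $(W_j)$ compatible with the event in \eqref{ind}. For $Kn\le N<(K+1)n$, the last $N-Kn$ terms of $S_N^\omega\varphi$ contribute $o(N)$ uniformly in $x$. We conclude that
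\[
\liminf_{N\to\infty}\frac1N\log m\big(|S_N^\omega\varphi/N-a|<4\delta\big)\ge-I(a)-2\delta.
\]
As $a$ and $\delta$ are arbitrary, the lower bound follows.
\end{proof}

\begin{corollary}\label{level2}
For $\bP$-a.e.\ $\omega$, the laws under $m$ of the empirical measures $\frac1n\sum_{k<n}\delta_{T^k_\omega x}$ satisfy the LDP in the weak topology, with rate function
\[
\pi\mapsto\sup_{\psi\in C(M)}\Big(\int\psi\,d\pi-\Lambda(\psi)\Big).
\]
In particular, this holds for every topologically exact $C^\infty$ map of the interval or the circle.
\end{corollary}

\begin{proof}
Let $(\psi_i)$ be dense in $C(M)$. The map $\pi\mapsto(\int\psi_i\,d\pi)_i$ embeds the probability measures as a compact subset of $\bR^{\mathbb N}$. Theorem \ref{ldp} gives the LDP for each finite set of coordinates. By the Dawson--G\"artner theorem \cite[Theorem 4.6.1]{DZ}, the LDP holds in the product with the supremum of the finite-dimensional rate functions. This is the stated function, because $\Lambda$ is Lipschitz on $C(M)$.
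\end{proof}

\subsection{The rate function}
Let $\cI$ be the set of $\tau$-invariant probability measures with marginal $\bP$. The disintegration of $\nu\in\cI$ satisfies $(T_\omega)_*\nu_\omega=\nu_{\sigma\omega}$. Put $\lambda(\nu)=\int\log|T_\omega'(x)|\,d\nu\in[-\infty,\infty)$. For a measurable family $\cP=(\cP_\omega)$ of finite partitions with $\bE H_{\nu_\omega}(\cP_\omega)<\infty$, put
\[
h(\nu,\cP)=\lim_{n\to\infty}\frac1n\bE\,H_{\nu_\omega}\Big(\bigvee_{k<n}(T^k_\omega)^{-1}\cP_{\sigma^k\omega}\Big).
\]
The fiber entropy is $h(\nu)=\sup_\cP h(\nu,\cP)$. We use its standard properties \cite{Bog,KiL}. It is affine in $\nu$, is multiplied by $n$ when $\tau$ is replaced by $\tau^n$, and does not increase under fiberwise factor maps. The supremum is approached along any increasing sequence of nonrandom finite partitions generating the Borel sets.

\begin{theorem}\label{var}
Every $\nu\in\cI$ satisfies $\lambda(\nu)\ge h(\nu)\ge0$, and for every real observable $\varphi$,
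\begin{equation}\label{vp}
\Lambda(\varphi)=\sup_{\nu\in\cI}\Big(h(\nu)-\lambda(\nu)+\int\varphi\,d\nu\Big).
\end{equation}
Consequently, the rate function in Theorem \ref{ldp} is given by \eqref{rate}.
\end{theorem}

For a single map, nonnegativity of the exponents goes back to Przytycki \cite{Prz}, and the inequality with the entropy is Ruelle's.

\begin{proof}
Let $\nu\in\cI$, and write $W(x)$ for the element of $\cW_n(\omega)$ containing $x$. By Jensen's inequality,
\begin{equation}\label{gibbs}
\log Z^\omega_n(\varphi)\ge H_{\nu_\omega}(\cW_n(\omega))+\int\big(S_n^\omega\varphi(x)+\log|W(x)|\big)\,d\nu_\omega(x)-V_n(\omega).
\end{equation}
Fix $\eta>0$ and put $f=\log(|T'_\omega(x)|+\eta)$. We have $|W|\sup_W|(T^n_\omega)'|\ge1$. Proposition \ref{part}(a), applied to the modulus of continuity of $f$ on the branches, therefore gives
\begin{equation}\label{len}
-\log|W(x)|\le S_n^\omega f(x)+o(n)\qquad\text{uniformly in }x.
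\end{equation}

Let $\cP$ be a finite partition of $M$ into intervals whose dividing points are null for the marginal of $\nu$ on $M$. Let $U_\rho$ be the closed $\rho$-neighborhood of these points. If $T^k_\omega(W(x))$ meets two elements of $\cP$, then either $T^k_\omega x\in U_\rho$ or $|T^k_\omega(W(x))|>\rho$. By Proposition \ref{part}(a),
\[
\bE\sum_{k<n}H_{\nu_\omega}\big((T^k_\omega)^{-1}\cP\mid\cW_n(\omega)\big)\le\big(n\,\nu(\Omega\times U_\rho)+o(n)\big)\log\#\cP.
\]
Letting $\rho\to0$, we get $\liminf_n\frac1n\bE H_{\nu_\omega}(\cW_n(\omega))\ge h(\nu,\cP)$. Together with \eqref{gibbs} and \eqref{len} this gives $\Lambda(\varphi)\ge h(\nu,\cP)+\int(\varphi-f)\,d\nu$. Refining $\cP$ and letting $\eta\to0$ proves the inequality $\ge$ in \eqref{vp}. Since $\Lambda(0)=0$, it also proves that $\lambda(\nu)\ge h(\nu)$.

For the opposite inequality fix $n$. Give $W\in\cW_n(\omega)$ the weight $|W|\exp(\sup_WS_n^\omega\varphi)$. The total weight is at least $Z_n^\omega(\varphi)$. Split $\cW_n(\omega)$ into three families, in each of which the closures are pairwise disjoint, and keep the heaviest. Let $p_\omega$ be the probability vector on this family which is proportional to the weights. Then
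\begin{equation}\label{pvec}
H(p_\omega)+\sum_Wp_\omega(W)\Big(\log|W|+\sup_WS^\omega_n\varphi\Big)\ge\log Z^\omega_n(\varphi)-\log3.
\end{equation}
These terms are integrable, because $|W|\ge\prod_{k<n}\Gamma(\sigma^k\omega)^{-1}$.

Let $\hat\Omega=\Omega\times[0,1]^{\mathbb Z}$, with the product of $\bP$ and Lebesgue measures, and let $\hat\sigma$ be the product of $\sigma^n$ and the shift. For $\hat\omega=(\omega,u)$, use $u_0$ to select an interval $W(\hat\omega)$ with law $p_\omega$. In case (C) put $F_{\hat\omega}=T^n_\omega$. In case (F) let $F_{\hat\omega}$ be the continuous nondecreasing map of $[0,1]$ which agrees with $T^n_\omega$ on $W(\hat\omega)$. In both cases $F_{\hat\omega}$ maps $\overline{W(\hat\omega)}$ onto $M$. Hence
\[
K(\hat\omega)=\big\{x:\ F^j_{\hat\omega}x\in\overline{W(\hat\sigma^j\hat\omega)}\text{ for all }j\ge0\big\}
\]
is a nonempty forward invariant random compact set for the continuous cocycle $F$. Such a set supports an invariant measure $\hat\nu$ with the given marginal on the base \cite[Section 1.6]{Arn}.

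In case (F), the points $0$ and $1$ are fixed by $F$, and both endpoints of $W(\hat\omega)$ are mapped into $\{0,1\}$. By invariance, $\hat\nu$ gives no mass to endpoints other than $0$ and $1$. So $x\in W(\hat\omega)$ and $F_{\hat\omega}x=T^n_\omega x$ hold $\hat\nu$-a.e.

In both cases, then, the projection $\nu'$ of $\hat\nu$ to $\Omega\times M$ is $\tau^n$-invariant. Under $\nu'_\omega$, the selected intervals visited at times $0,n,2n,\dots$ are independent, with laws $p_{\sigma^{jn}\omega}$. Thus $\nu'$ has fiber entropy at least $\bE H(p_\omega)$ for $\tau^n$. The measure $\nu=\frac1n\sum_{k<n}\tau^k_*\nu'$ lies in $\cI$. Each $\tau^k_*\nu'$ has $\nu'$ as a factor, so $nh(\nu)\ge\bE H(p_\omega)$. On $\overline W$ we have $S_n^\omega\varphi\ge\sup_WS_n^\omega\varphi-V_n$ and $\log|(T^n_\omega)'|\le D_n-\log|W|$, except at the null set of endpoints just discussed. Hence \eqref{pvec} gives
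\[
n\Big(h(\nu)-\lambda(\nu)+\int\varphi\,d\nu\Big)\ge\bE\big(\log Z^\omega_n(\varphi)-D_n-V_n\big)-\log3.
\]
Dividing by $n$ and letting $n\to\infty$ proves \eqref{vp}.

For an $\bR^d$-valued $\varphi$, the function $a\mapsto\inf\{\lambda(\nu)-h(\nu):\int\varphi\,d\nu=a\}$ is convex and nonnegative. By \eqref{vp} its Legendre transform is $\theta\mapsto\Lambda(\theta\cdot\varphi)$. So $I$ is its lower semicontinuous envelope, which is \eqref{rate}.
\end{proof}

\section{Large deviations for random LSV maps}

Let $\beta\colon\Omega\to(0,1)$ be measurable and let $T_\omega=T_{\beta(\omega)}$ be given by \eqref{lsv}. Put
\[
\bar\beta=\esssup\beta,\qquad\gamma=\essinf\beta,\qquad b_0=\bP(\beta=\gamma).
\]
We assume that $\bar\beta<1$. As before, $\sigma$ is only assumed to be invertible and ergodic.

These maps satisfy Assumption \ref{A2}, since $1\le T_\omega'\le3$. They also satisfy (F). Indeed, let $G$ be the inverse of the left branch of $T_{\bar\beta}$. The inverse branches of $T_\omega$ are concave, and they map an interval of length $t$ to one of length at most $G(t)$. Hence all $n$-cylinders have length at most $r_n:=G^n(1)$, and $r_n\to0$.

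We recall the following facts from \cite[Proposition 9]{DGS} and \cite[Lemma 2.4]{LSV}; see also \cite[Section 4]{DHL}. There is a unique $\mu\in\cI$ with absolutely continuous fibers $d\mu_\omega=h_\omega\,dm$. By uniqueness, it is ergodic. The density $h_\omega$ is decreasing, $x^{\bar\beta+1}h_\omega(x)$ is increasing, and there are constants $c,C>0$ with
\begin{equation}\label{dens}
h_\omega\ge c,\qquad\mu_\omega([0,x])\le Cx^{1-\bar\beta}.
\end{equation}
In particular $h_\omega(x)\le1/x$ and
\begin{equation}\label{loglip}
|\log h_\omega(x)-\log h_\omega(y)|\le2|\log x-\log y|.
\end{equation}

\begin{theorem}\label{thmlsv}
Let $\varphi$ be a bounded real observable. Put $\bar\varphi=\int\varphi\,d\mu$ and $\varphi^0=\bE\,\varphi_\omega(0)$, and suppose that $\bar\varphi\le\varphi^0$. The following hold for $\bP$-a.e.\ $\omega$.
\begin{itemize}
\item[(a)] Under $\mu_\omega$, the averages $S^\omega_n\varphi/n$ satisfy the LDP with the rate function \eqref{rate}. Moreover, $I(a)=0$ if and only if $a\in[\bar\varphi,\varphi^0]$.
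\item[(b)] If $\bar\varphi<\varphi^0$ and $a=\bar\varphi+s(\varphi^0-\bar\varphi)$ with $s\in(0,1)$, then
\[
\lim_{n\to\infty}\frac{\log\mu_\omega(S_n^\omega\varphi\ge an)}{\log n}=1-\frac1\gamma,
\]
where the right side is $-\infty$ if $\gamma=0$.
\item[(c)] If in addition $b_0>0$, then
\[
\lim_{n\to\infty}n^{1/\gamma-1}\mu_\omega(S_n^\omega\varphi\ge an)=\frac{\bE\,h_\omega(1/2)}{4}\,(\gamma b_0s)^{-1/\gamma}\Big(1-s+\frac{\gamma s}{1-\gamma}\Big).
\]
\end{itemize}
\end{theorem}

The proof is in Appendix A. The case $\bar\varphi>\varphi^0$ follows by changing the sign of $\varphi$. The fiberwise centered observables of \cite{DHL} have $\bar\varphi=0$, and we obtain the following concentration estimate for them.

\begin{corollary}
Let $\varphi$ be a bounded real observable with $\int\varphi_\omega\,d\mu_\omega=0$ a.e., and let $t>0$. Then, for $\bP$-a.e.\ $\omega$, the probability $\mu_\omega(|S_n^\omega\varphi|\ge tn)$ decays exponentially if $t>|\varphi^0|$. If $t<|\varphi^0|$ and $\gamma>0$, it equals $n^{1-1/\gamma+o(1)}$.
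\end{corollary}

\begin{proof}
We may assume that $\varphi^0\ge0$. By part (a), deviations below $-tn$ are exponentially unlikely, and so are deviations above $tn$ when $t>\varphi^0$. The remaining case is part (b).
\end{proof}

\section*{Appendix A: Proof of Theorem \ref{thmlsv}}

Put $Y=[\frac12,1]$. The \emph{itinerary} of $x$ records the times $k$ at which $T^k_\omega x\in Y$. An interval of times is \emph{laminar} if it contains no such $k$. A \emph{run} is a maximal laminar interval in $[0,n)$, and $R_n$ is the length of the longest run. Let $[0,x_\ell(\omega))$ be the leftmost $\ell$-cylinder and $x_0=1$, so that $x_\ell\le r_\ell$. Throughout, $\gamma'$ denotes a number in $(\gamma,1)$, and $b=\bP(\beta\le\gamma')>0$. Constants in $O(\cdot)$ may depend on $\omega$.

\subsection*{Step 1: distortion and laminar phases}

\begin{lemma}\label{dist}
Condition $\mu_\omega$ on a $(k+1)$-cylinder on which $T^k_\omega x\in Y$. Then the law of $T^k_\omega x$ is at most $8m$, and the law of $T_\omega^{k+1}x$ is at most $4m$.
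\end{lemma}

\begin{proof}
For $x,y$ in the cylinder and $i\le k$, put $d_i=|\log T^i_\omega x-\log T^i_\omega y|$. Then $d_k\le\log2$. On the left branch, $T_\beta(x)/x=1+v$ and $T_\beta'(x)=1+(1+\beta)v$, where $v=(2x)^\beta$. On the right branch, $T_\beta(x)/x$ is increasing and $T'_\beta$ is constant. In both cases, for $i<k$,
\[
\big|\log T_{\sigma^i\omega}'(T^i_\omega x)-\log T_{\sigma^i\omega}'(T^i_\omega y)\big|\le2(d_{i+1}-d_i).
\]
Sum over $i$ and use \eqref{loglip}. The logarithm of the conditional density of $T^k_\omega x$ oscillates on $Y$ by at most $2d_0+2(d_k-d_0)\le\log4$. Both claims follow.
\end{proof}

\begin{lemma}\label{tails}
There are constants $C,c>0$ such that the following hold for $\bP$-a.e.\ $\omega$.
\begin{itemize}
\item[(a)] $x_\ell(\omega)\le C\big(\#\{0\le k<\ell:\beta(\sigma^k\omega)\le\gamma'\}\big)^{-1/\gamma'}$.
\item[(b)] If $\gamma>0$, then $x_\ell(\omega)\ge c\,\ell^{-1/\gamma}$. In all cases $\frac1\ell\log x_\ell(\omega)\to0$.
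\item[(c)] If $b_0>0$ and $s\in(0,1)$, then $x_\ell(\sigma^k\omega)=(\frac12+o(1))(\gamma b_0\ell)^{-1/\gamma}$ as $n\to\infty$, uniformly in $\ell\ge sn$ and $-\ell\le k\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $y=x_\ell(\omega)\le\frac12$ and $v=(2y)^{\beta(\omega)}$. Then $x_{\ell-1}(\sigma\omega)=y(1+v)$. For $\alpha\in(0,1)$ this gives
\begin{equation}\label{incr}
(2x_\ell(\omega))^{-\alpha}-(2x_{\ell-1}(\sigma\omega))^{-\alpha}=(2y)^{-\alpha}\big(1-(1+v)^{-\alpha}\big),
\end{equation}
which lies between $\frac\alpha4(2y)^{\beta(\omega)-\alpha}$ and $\alpha(2y)^{\beta(\omega)-\alpha}$. Summing along the orbit with $\alpha=\gamma'$ gives (a). Summing with $\alpha=\gamma$ gives the first part of (b). For the second part, note that for every $j\ge1$,
\[
-\log x_\ell(\omega)\le j+\sum_{k<\ell}(2r_j)^{\beta(\sigma^k\omega)},
\]
and that $\bE(2r_j)^\beta\to0$ as $j\to\infty$.

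For (c), take $\alpha=\gamma$. Let $e_j(\omega)$ be the supremum over $0<y\le r_j$ of the distance between the right side of \eqref{incr} and $\gamma\one_{\{\beta(\omega)=\gamma\}}$. Then $e_j\le1$ and $e_j\to0$ pointwise. Summing \eqref{incr},
\[
\Big|(2x_\ell(\sigma^k\omega))^{-\gamma}-\gamma\sum_{k\le i<k+\ell}\one_{\{\beta(\sigma^i\omega)=\gamma\}}\Big|\le j+1+\sum_{k\le i<k+\ell}e_j(\sigma^i\omega).
\]
In the stated range $|k|=O(\ell)$. Birkhoff's theorem for $\sigma$ and $\sigma^{-1}$ shows that each sum is $\ell$ times the mean of its summand, up to a uniform error $o(\ell)$. Letting $j\to\infty$ proves (c).
\end{proof}

For $\ell\ge1$ and $k\in\mathbb Z$, put $k^-=\max\{-k,0\}$ and
\[
q_k(\ell)=\mu_{\sigma^{k-1}\omega}\Big(\Big[\tfrac12,\ \tfrac12+\tfrac12x_{\ell+k^-}(\sigma^k\omega)\Big)\Big).
\]
For $1\le k\le n-\ell$, this is the $\mu_\omega$-probability that a run of length at least $\ell$ starts at time $k$. The preimage of $[0,x_\ell(\omega))$ under $T_{\sigma^{-1}\omega}$ is the union of $[0,x_{\ell+1}(\sigma^{-1}\omega))$ and $[\frac12,\frac12+\frac12x_\ell(\omega))$. Iterating this and using \eqref{dens}, we get
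\begin{equation}\label{init}
\mu_\omega\big([0,x_\ell(\omega))\big)=\sum_{k\le0}q_k(\ell).
\end{equation}
We have $q_k(\ell)\le x_{\ell+k^-}(\sigma^k\omega)$. By Lemma \ref{tails}(a) and Birkhoff's theorem, for fixed $s\in(0,1)$ and $\ell=\lceil sn\rceil$,
\begin{equation}\label{Qn}
Q_n(s):=\sum_{k\le n-\ell}q_k(\ell)=O(n^{1-1/\gamma'}).
\end{equation}

Number the runs as follows. Run $0$ starts at time $0$, and run $j\ge1$ starts just after the $j$-th visit to $Y$. Runs may be empty. Let $\xi_j$ be the number of times $k$ in run $j$ with $\beta(\sigma^k\omega)\le\gamma'$, with $\xi_j=0$ if the run does not start before time $n$. Let $\mathcal G_j$ be generated by the itinerary up to the $j$-th visit to $Y$. Then $\xi_j$ is $\mathcal G_{j+1}$-measurable. Lemmas \ref{dist} and \ref{tails}(a) give
\begin{equation}\label{xi}
\mu_\omega(\xi_j\ge t\mid\mathcal G_j)\le Ct^{-1/\gamma'},\qquad j\ge1,\ t>0.
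\end{equation}
By \eqref{init} and \eqref{Qn}, $\mu_\omega(\xi_0\ge\delta n)=O(n^{1-1/\gamma'})$ for every $\delta>0$. Summing over pairs of indices,
\begin{equation}\label{two}
\mu_\omega(\xi_j\ge\delta n\text{ for at least two }j)=O(n^{2-2/\gamma'}).
\end{equation}

\subsection*{Step 2: reduction to the longest run}

\begin{proposition}\label{jump}
For $\bP$-a.e.\ $\omega$ and every $\ve>0$, the probability
\[
\mu_\omega\big(\operatorname{dist}(S_n^\omega\varphi/n,[\bar\varphi,\varphi^0])>\ve\big)
\]
decays exponentially, and
\[
\mu_\omega\big(|S_n^\omega\varphi-n\bar\varphi-R_n(\varphi^0-\bar\varphi)|>\ve n\big)=O(n^{2-2/\gamma'}).
\]
\end{proposition}

\begin{proof}
We may assume that $\bar\varphi=0$ and $|\varphi|\le1$. It suffices to prove the statements with a fixed multiple of $\ve$ in place of $\ve$. We will choose nonrandom integers $L_0$ and then $L$. An interval of times is called \emph{long} if its length is at least $L_0$. All estimates are for $n$ large, depending on $\omega$.

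\emph{Laminar intervals.} If $L_0$ is large enough, then for every $x$ and every disjoint family of long laminar intervals in $[0,n)$, with union $A$,
\begin{equation}\label{lam}
\Big|\sum_{k\in A}\varphi_{\sigma^k\omega}(T^k_\omega x)-\varphi^0\,\#A\Big|\le\ve n.
\end{equation}
To see this, choose $j$ such that the oscillation of $\varphi_\omega$ on $[0,r_j]$ has mean less than $\ve/3$. The orbit is in $[0,r_j]$ at all but the last $j$ times of each laminar interval. So replacing $T^k_\omega x$ by $0$ changes the sum by at most $\ve n/3+2jn/L_0$. Now apply Lemma \ref{avg} to $\varphi_\omega(0)-\varphi^0$.

\emph{Blocks.} Let $B_L(\omega)$ be the union of the $L$-cylinders on which $\sup|S^\omega_L\varphi|>\ve L$. By the ergodicity of $\mu$, \eqref{dens} and \eqref{osc}, we have $m(B_L(\omega))\to0$ a.e. Call a time $k$ \emph{good} if $m(B_L(\sigma^k\omega))\le\ve/16$. Choose $L$ so that
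\begin{equation}\label{Lchoice}
L_0\big(1/L+\bP(0\text{ is not good})\big)<\ve.
\end{equation}
Scan the orbit starting from $k=0$. If $k$ is good and $T^k_\omega x\in Y$, declare $[k,k+L)$ a \emph{block} and move to $k+L$. Otherwise \emph{skip} $k$ and move to $k+1$. A block starting at $k$ is \emph{bad} if $T^k_\omega x\in B_L(\sigma^k\omega)$. This depends only on the itinerary within the block. By Lemma \ref{dist}, a block is bad with probability at most $\ve/2$, given the itinerary up to and including its first time. At most $\lceil n/L\rceil$ blocks start before $n$. By the Azuma--Hoeffding inequality, at most $\ve n/L$ of them are bad, outside an event of exponentially small probability. Off that event, the blocks contribute at most $2\ve n+L$ to $|S_n^\omega\varphi|$.

The skipped times in $[0,n)$ consist of visits to $Y$ at times which are not good, and of laminar intervals. Take the latter to be maximal. Each of them starts at $0$, just after a block, or just after a time which is not good. By \eqref{Lchoice} and Birkhoff's theorem, there are at most $\ve n$ skipped visits to $Y$, and the skipped laminar intervals which are not long have total length at most $\ve n$. Let $R_n'$ be the total length of the long ones. With \eqref{lam} we obtain
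\begin{equation}\label{Rprime}
|S_n^\omega\varphi-\varphi^0R_n'|\le6\ve n
\end{equation}
outside an event of exponentially small probability. Since $0\le R_n'\le n$, this proves the first assertion.

\emph{The longest run.} No block starts inside a run. Hence $R_n-L-L_0\le R_n'\le R_n''$, where $R''_n$ is the total length of the long runs. In view of \eqref{Rprime}, it remains to prove that
\begin{equation}\label{goal}
\mu_\omega(R_n''-R_n>6\ve n)=O(n^{2-2/\gamma'}).
\end{equation}
Call run $j$ \emph{rich} if $\xi_j$ is at least $b/2$ times its length. Apply Lemma \ref{avg} to $\one_{\{\beta\le\gamma'\}}-b$ with error $b\ve n$. For $L_0$ large, the long runs which are not rich have total length at most $2\ve n$. A long rich run has $\xi_j\ge bL_0/2$ and length at most $2\xi_j/b$. Let $0<\delta\le b\ve$ and
\[
\zeta_j=\xi_j\one_{\{bL_0/2\le\xi_j<\delta n\}}.
\]
Outside the event in \eqref{two}, at most one run has $\xi_j\ge\delta n$, and its length is at most $R_n$. Therefore
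\begin{equation}\label{rest}
R''_n-R_n\le2\ve n+\frac2b\Big(\delta n+\sum_{j=1}^n\zeta_j\Big).
\end{equation}
Fix $p$ with $1<p<\min\{2,1/\gamma'\}$. By \eqref{xi}, given $\mathcal G_j$, the variable $\zeta_j$ has bounded $p$-th moment, and its mean is at most $b\ve/2$ if $L_0$ is large. For $u=(p-1)\log n/(2\delta n)$ we have
\[
e^{u\zeta_j}\le1+u\zeta_j+u^2(\delta n)^{2-p}n^{(p-1)/2}\zeta_j^p,
\]
and the coefficient of $\zeta_j^p$ is $o(1/n)$. Successive conditioning and Markov's inequality give
\[
\mu_\omega\Big(\sum_{j=1}^n\zeta_j>b\ve n\Big)\le e^{-ub\ve n/2+o(1)}=O\big(n^{-(p-1)b\ve/(4\delta)}\big).
\]
For small $\delta$ this is $O(n^{2-2/\gamma'})$. Together with \eqref{two} and \eqref{rest}, it proves \eqref{goal}.
\end{proof}

\subsection*{Step 3: conclusion}
Every $n$-cylinder $W$ satisfies
\[
c|W|\le\mu_\omega(W)\le|W|/x_n(\omega).
\]
The upper bound is trivial for the leftmost cylinder, and follows from $h_\omega(x)\le1/x$ for the others. By Lemma \ref{tails}(b) and \eqref{osc}, the LDP of Theorem \ref{ldp} therefore also holds under $\mu_\omega$. The first assertion of Proposition \ref{jump} shows that $I>0$ outside $[\bar\varphi,\varphi^0]$. We have $I(\bar\varphi)=0$ by the ergodic theorem, and $I(\varphi^0)=0$ by \eqref{rate} applied to $\bP\times\delta_0$. Since $I$ is convex and nonnegative, part (a) follows.

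Fix $s\in(0,1)$. By \eqref{init}, $Q_n(s)$ is the expected number of runs of length at least $sn$. There are at most $1/s$ such runs. For large $n$, each has $\xi_j\ge bsn/2$ by Birkhoff's theorem. So \eqref{two} gives
\[
\mu_\omega(R_n\ge sn)=Q_n(s)+O(n^{2-2/\gamma'}).
\]
Let $a=\bar\varphi+s(\varphi^0-\bar\varphi)$ with $\bar\varphi<\varphi^0$, and let $0<s_1<s<s_2<1$ with $s_1,s_2$ rational. Proposition \ref{jump} yields
\begin{equation}\label{sand}
Q_n(s_2)-O(n^{2-2/\gamma'})\le\mu_\omega(S_n^\omega\varphi\ge an)\le Q_n(s_1)+O(n^{2-2/\gamma'}).
\end{equation}
By \eqref{Qn}, the right side is $O(n^{1-1/\gamma'})$ for every $\gamma'\in(\gamma,1)$. This proves (b) when $\gamma=0$. If $\gamma>0$, take $\gamma'$ so close to $\gamma$ that $2-2/\gamma'<1-1/\gamma$. By \eqref{dens} and Lemma \ref{tails}(b), $Q_n(s_2)$ is at least a positive multiple of $n^{1-1/\gamma}$. This completes the proof of (b).

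Finally, let $b_0>0$ and $\ell=\lceil sn\rceil$. By \eqref{loglip} and Lemma \ref{tails}(c), uniformly in $k\le n-\ell$,
\[
q_k(\ell)=\big(\tfrac14+o(1)\big)\,h_{\sigma^{k-1}\omega}(1/2)\,\big(\gamma b_0(\ell+k^-)\big)^{-1/\gamma}.
\]
We sum over $k$, using Birkhoff's theorem for $\sigma$ when $k\ge1$, and Birkhoff's theorem for $\sigma^{-1}$ with summation by parts when $k\le0$. This gives
\[
Q_n(s)\sim\frac{\bE\,h_\omega(1/2)}4(\gamma b_0)^{-1/\gamma}\Big((1-s)n\,(sn)^{-1/\gamma}+\frac{\gamma}{1-\gamma}(sn)^{1-1/\gamma}\Big).
\]
Insert this in \eqref{sand} and let $s_1,s_2\to s$. This proves (c). \qed

\section*{Appendix B: Two auxiliary lemmas}

The first lemma is a form of the Landau--Kolmogorov inequality.

\begin{lemma}\label{LK}
For each $r\ge2$ there is $C_r$ such that every $C^r$ map $T\colon M\to M$ and every nondegenerate interval $J$ satisfy
\[
\sup_J|T'|\le C_r(1+\|T\|_{C^r})\Big(\frac{|T(J)|}{|J|}\Big)^{1-\ve}\qquad\text{for }\ \frac1r\le\ve<1.
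\]
\end{lemma}

\begin{proof}
Put $q=|T(J)|/|J|$. The claim is clear if $q\ge1$ or $q=0$. Otherwise $T(J)\ne M$, and we may regard $T|_J$ as a real function whose oscillation is $q|J|$. Each point of $J$ lies in a subinterval of length $t=q^{1/r}|J|$. On this subinterval, compare $T$ with its Taylor polynomial of degree $r-1$ and use the equivalence of norms on such polynomials. This gives
\[
\sup_J|T'|\le C_r\big(q|J|/t+t^{r-1}\|T\|_{C^r}\big)\le C_r(1+\|T\|_{C^r})\,q^{1-1/r}.\qedhere
\]
\end{proof}

\begin{lemma}\label{avg}
Let $f\in L^\infty(\bP)$ have mean zero and let $\ve>0$. There is $L_0$ such that, for $\bP$-a.e.\ $\omega$ and all large $n$, every disjoint family of integer intervals $I_i\subset[0,n)$ of length at least $L_0$ satisfies
\[
\sum_i\Big|\sum_{k\in I_i}f(\sigma^k\omega)\Big|\le\ve n.
\]
\end{lemma}

\begin{proof}
Choose $j$ so that $f_j=\frac1j\sum_{k<j}f\circ\sigma^k$ has $\bE|f_j|<\ve/2$. The sums of $f$ and $f_j$ over an interval differ by at most $2j\|f\|_\infty$. So the left side is at most $\sum_{k<n}|f_j(\sigma^k\omega)|+2j\|f\|_\infty n/L_0$. Take $L_0\ge4j\|f\|_\infty/\ve$ and apply Birkhoff's theorem.
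\end{proof}

\end{document}
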